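\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\ck}{\mathtt{c}_{\kappa}}
\newcommand{\cb}{\breve{\mathtt{c}}_{\kappa}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\eWB}{\mathsf{e}_{\mathrm{WB}}}
\newcommand{\DBF}{\Delta_{\mathrm{BF}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The Benjamin--Feir spectrum of deep-water gravity--capillary\\
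Stokes waves from a $3\times3$ determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsiao and Wang determined the four eigenvalues near the origin of the
water-wave equations linearized at a small gravity--capillary Stokes wave in
deep water. We give a short proof of their theorem, including all its remainder
estimates. The eigenvalues are the zeros of the determinant of a symmetric
$3\times3$ matrix. Symmetries fix the parity of its entries, and it is then
enough to study the matrix at zero amplitude and at zero Floquet exponent. The
only quantitative inputs are the linear dispersion relation and the
second-order correction to the wave speed. The proof needs no Taylor
coefficients of the linearized operator in the amplitude, no basis of the
perturbed spectral subspace and no block-decoupling.
\end{abstract}

\tableofcontents

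\section{Introduction}

The periodic traveling water waves found by Stokes \cite{St} can be destabilized
by perturbations of much longer wavelength. This was predicted in the 1960s by
Benjamin--Feir \cite{BF}, Lighthill \cite{Li} and Zakharov \cite{Za}. It was
proved by Bridges--Mielke \cite{BrM} in finite depth and by Nguyen--Strauss
\cite{NS} in deep water. Berti--Maspero--Ventura \cite{BMV1,BMV2} then followed
all four eigenvalues near the origin and showed that the unstable ones draw a
figure-eight.

With surface tension, the stability regions were obtained formally by
Djordjevic--Redekopp \cite{DR} and Ablowitz--Segur \cite{AS}. Rigorous results
in finite depth are due to Hur--Yang \cite{HY}, Sun--Wahl\'en \cite{SW} and
Hsiao--Maspero \cite{HM}. The deep-water problem was solved by Hsiao--Wang
\cite{HW} with the method of \cite{BMV1}. They expand the linearized operator to
second order, expand a symplectic basis transported by Kato's similarity
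transformation, compute a $4\times4$ matrix, and decouple it in three steps.
Here we prove their result without any of these computations. We keep their
notation and use none of their lemmas.

\paragraph{Benjamin--Feir instability with surface tension.}
Let gravity be $1$ and let $\kappa\ge0$ be the surface tension. We exclude the
resonant set $\fR:=\{1/n: n=2,3,\dots\}$. Put $\ck:=\sqrt{1+\kappa}$ and
\begin{equation}\label{coeff}
\se_{11}:=\frac{2\kappa^2+\kappa+8}{8(1-2\kappa)\ck},\qquad
\se_{22}:=\frac{1-6\kappa-3\kappa^2}{\ck^3},\qquad
\se_{12}:=\frac{1+3\kappa}{\ck},\qquad \cb:=2\ck-\se_{12}.
\end{equation}
The Whitham--Benjamin function is
\[
\eWB:=\se_{11}\se_{22}
=\frac{6\kappa^4+15\kappa^3+28\kappa^2+47\kappa-8}{8(2\kappa-1)(\kappa+1)^2}.
\]
It vanishes only at the zero $\kappa_c:=2/\sqrt3-1$ of $\se_{22}$. It is positive
on $\mathcal U$ and negative on $\mathcal S$, where
\[
\mathcal U:=\big([0,\kappa_c)\cup(\tfrac12,\infty)\big)\setminus\fR,\qquad
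\mathcal S:=(\kappa_c,\tfrac12)\setminus\fR .
\]
Let $\cL_{\mu,\e}$ be the linearization at the $2\pi$-periodic Stokes wave of
amplitude $\e$, with Floquet exponent $\mu$; it is defined in \eqref{Lmu}. The
symbol $r(\cdots)$, with or without an index, stands for a real analytic function
of $(\mu,\e)$ near $(0,0)$ that is bounded by a constant times the sum of the
moduli of the listed monomials. We use $\cO(\cdots)$ for the bound alone. For
$\Delta<0$ we set $\sqrt\Delta:=\im\sqrt{|\Delta|}$.

\begin{theorem}[Unstable eigenvalues, {\cite[Theorem 1.1]{HW}}]\label{thm1}
Let $\kappa\in\mathcal U$. There are $\e_1,\mu_0>0$ and an analytic function
$\underline\mu:[0,\e_1)\to[0,\mu_0)$,
\[
\underline\mu(\e)=\e\,(1+r(\e))\sqrt{8\se_{11}/\se_{22}},
\]
with the following property. For $0\le\e<\e_1$ and $0\le\mu<\mu_0$, the operator
$\cL_{\mu,\e}$ has the eigenvalues
\begin{equation}\label{lam1}
\lambda_1^\pm=\tfrac{\im}{2}\cb\mu+\im\, r_2(\mu\e^2,\mu^2\e,\mu^3)
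\pm\tfrac18\mu\sqrt{1+r_5(\e,\mu)}\,\sqrt{\DBF},
\end{equation}
where
\begin{equation}\label{DBF}
\DBF=8\eWB\e^2+r_1(\e^3,\mu\e^4)-\se_{22}^2\mu^2\big(1+r_1''(\e,\mu)\big).
\end{equation}
The function $\DBF$ is positive for $0<\mu<\underline\mu(\e)$, zero for
$\mu=\underline\mu(\e)$, and negative for $\underline\mu(\e)<\mu<\mu_0$.
\end{theorem}

Theorem \ref{thm1} follows from Theorem \ref{thm2}, which describes all four
eigenvalues near the origin. The latter also shows that for $\kappa\in\mathcal S$
all four are purely imaginary. In both theorems the constants and the smallness
thresholds are uniform for $\kappa$ in compact subsets of
$(0,\infty)\setminus(\fR\cup\{\kappa_c\})$.

We add three comments.
\begin{enumerate}
\item {\sc Origin of the coefficients.}
Let $\Omega(k):=\sqrt{|k|(1+\kappa k^2)}$ be the linear dispersion relation and
$c_\e$ the wave speed. Then
\begin{equation}\label{inputs}
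\se_{12}=2\Omega'(1),\qquad \se_{22}=-4\Omega''(1),\qquad
c_\e=\ck+\tfrac12\se_{11}\e^2+\cO(\e^4).
\end{equation}
The first two identities follow by differentiating $\Omega^2=k+\kappa k^3$, and
the third is Lemma \ref{lem:stokes}. The coefficients enter the proof only
through \eqref{inputs}. In particular, $\eWB>0$ appears directly as Lighthill's
criterion \cite{Li}.

\item {\sc Relation with \cite{HW}.}
The same argument covers $\kappa=0$, which \cite{HW} takes from \cite{BMV1}. We
obtain the block form in Theorem \ref{thm2} by comparing Jordan forms. The proof
in \cite{HW} also produces a symplectic basis that realizes it. That property is
not part of the theorem, and we do not prove it.

\item {\sc Comparison with other proofs.}
A Lyapunov--Schmidt reduction, the splitting \eqref{split} of $|D+\mu|$, and
generalized eigenvectors obtained from the symmetries all appear in \cite{NS},
which treats $\mu$ small in terms of $\e$. Sun--Wahl\'en \cite{SW} shortened the
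Kato method in finite depth by starting from the exact generalized kernel at
$\mu=0$ and rescaling. Related schemes are used by Fan--Sun \cite{FS} and
Hsiao--Hur--Yang \cite{HHY} for constant vorticity. These proofs still transport
a basis and separate blocks. Hou--Li--Wang \cite{HLW} study compressible gravity
waves for $\mu=\cO(\e)$. They reduce a frequency-dependent pencil with the help
of the translation mode, and they express the figure-eight through the speed
correction. Evenness in the amplitude is used to expand a discriminant by
Hur--Johnson \cite{HJ}, and Weierstrass preparation is a usual tool for periodic
Evans functions, see e.g.\ \cite{BJ}.

We borrow these ideas. Our contribution is a reduction in which the
deep-water term $\mu\Pi_0$ of \eqref{split} occupies a single matrix entry.
Everything else then has exact parities, and no joint expansion in $(\mu,\e)$
has to be computed.
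\end{enumerate}

For further recent results in deep water based on Kato's method, see \cite{HLZZ}
on hydroelastic waves and \cite{CN} on constant vorticity.

\section{The four eigenvalues near the origin}

This section defines $\cL_{\mu,\e}$ and states the complete result. Functions are
$2\pi$-periodic and $D:=-\im\pa_x$.

\paragraph{The water-wave equations.}
Let $\eta$ be the elevation, $\psi$ the trace of the velocity potential and
$G(\eta)$ the Dirichlet--Neumann operator in infinite depth. In a frame of speed
$c$ the equations \cite{Za,CS} are $\pa_t(\eta,\psi)=\cW(\eta,\psi,c)$, with
\[
\cW:=\Big(c\eta_x+G(\eta)\psi,\ \
c\psi_x-\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
+\kappa\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x\Big).
\]

\paragraph{Stokes waves.}
We look for zeros of $\cW$ with $\eta$ even and $\psi$ odd, in the variables of
Levi-Civita \cite{LC}. Given a small real $\tau=\sum_{n\ge1}\tau_n\cos nx$, define
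$\theta$ and $z=\chi+\im y$ by
\[
\tau+\im\theta=\sum_{n\ge1}\tau_ne^{-\im nx},\qquad z'=e^{\tau+\im\theta},\qquad \chi(0)=0 .
\]
The mean of $y$ is left free. The function $z'$ has mean $1$, and $z$ extends to
a conformal map of the lower half-plane onto the region below
$\eta:=y\circ\chi^{-1}$. Every small smooth even profile arises in this way.
Conformal invariance gives
\begin{equation}\label{DN}
(G(\eta)\psi)\circ\chi=\frac1{\chi'}|D|(\psi\circ\chi).
\end{equation}
Since $|D|(\chi-x)=-y'$, the first component of $\cW$ vanishes exactly when
$\psi\circ\chi=c(\chi-x)$. The second component then equals
$\frac12c^2-\frac12(c-\psi_x)^2/(1+\eta_x^2)-\eta$ plus $\kappa$ times the
curvature. The curvature is $e^{-\tau}\theta'=-e^{-\tau}|D|\tau$, so we are left
with Bernoulli's equation
\begin{equation}\label{bern}
\tfrac12c^2(e^{-2\tau}-1)+y+\kappa e^{-\tau}|D|\tau=0 .
\end{equation}

\begin{lemma}[Stokes waves]\label{lem:stokes}
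Let $\kappa\ge0$, $\kappa\notin\fR$. Near $(0,\ck)$, the solutions of \eqref{bern}
with $\tau\ne0$ lie on one analytic curve
$\e\mapsto(\tau_\e,c_\e)\in H^{10}\times\mathbb R$, parameterized by the first
Fourier coefficient $\e$ of $\tau$. Moreover
\[
\tau_\e=\e\cos x+\cO(\e^2),\qquad c_\e=\ck+\tfrac12\se_{11}\e^2+\cO(\e^4),\qquad
\tau_{-\e}(x)=\tau_\e(x+\pi),\qquad c_{-\e}=c_\e .
\]
\end{lemma}

The proof is in Appendix \ref{app}. By the inverse function theorem, the
corresponding wave is of class $C^{10}$ in $(\e,x)$, and
\begin{equation}\label{firstorder}
(\eta_\e,\psi_\e)=\e(\cos x,\ck\sin x)+\cO(\e^2).
\end{equation}
By uniqueness this is the branch considered in \cite{HW}. The two amplitude
parameters differ by an analytic substitution $\e\mapsto\e+\cO(\e^2)$, which
leaves the statements of Theorems \ref{thm1} and \ref{thm2} unchanged.

\paragraph{Linearization.}
Let $(V,B)$ be the fluid velocity at the surface, so that
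$(V-\im B)\circ\chi=c_\e(1-1/z')$. We use the shape derivative formula
$\mathrm d_\eta G(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-\pa_x(V\hat\eta)$, see
\cite{La}. In the good unknown $(\hat\eta,\hat\psi-B\hat\eta)$, the derivative
$\mathrm d\cW$ with respect to $(\eta,\psi)$ at the wave takes the standard form
\[
\begin{pmatrix}\pa_x\circ(c_\e-V)&G(\eta_\e)\\
-1+(c_\e-V)B_x+\kappa\pa_x\circ(1+(\pa_x\eta_\e)^2)^{-3/2}\pa_x&(c_\e-V)\pa_x\end{pmatrix}.
\]
Set $\cT_\e(\hat\eta,\hat\psi):=\big(\chi'\,\hat\eta\circ\chi,\
(\hat\psi-B\hat\eta)\circ\chi\big)$. The chain rule and \eqref{DN} give
\begin{equation}\label{conj}
\cT_\e\,\mathrm d\cW=\cL_{0,\e}\,\cT_\e ,
\end{equation}
where $\cL_{0,\e}$ is the operator \eqref{Lmu} below at $\mu=0$.

\paragraph{Bloch--Floquet operators.}
Replacing $\pa_x$ by $\pa_x+\im\mu$, we obtain the operator studied in \cite{HW}:
\begin{equation}\label{Lmu}
\cL_{\mu,\e}:=\cJ\cB_{\mu,\e},\qquad
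\cJ:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\cB_{\mu,\e}:=\begin{pmatrix}b-\kappa\Sigma_{\mu,\e}&-q(\pa_x+\im\mu)\\
(\pa_x+\im\mu)\circ q&|D+\mu|\end{pmatrix},
\end{equation}
\[
q:=c_\e e^{-2\tau},\qquad b:=\frac{1-q\,(B\circ\chi)'}{\chi'},\qquad
\Sigma_{\mu,\e}:=\frac1{\chi'}(\pa_x+\im\mu)\circ\frac{\cos^3\theta}{\chi'}
(\pa_x+\im\mu)\circ\frac1{\chi'} .
\]
In the notation of \cite{HW}, $q=\ck+p_\e$, $b=1+a_\e$ and $\chi=x+\mathfrak p$. We
need only the following facts about $q$, $b$, $\chi'$ and $\cos\theta$. They are
real, even in $x$ and analytic in $\e$ with values in $H^9$. They are shifted by
$\pi$ when $\e$ changes sign. At $\e=0$ they equal $\ck,1,1,1$.

The operators act from $Y$ to $X:=L^2\times L^2$, where $Y:=H^2\times H^1$ if
$\kappa>0$ and $Y:=H^1\times H^1$ if $\kappa=0$. The scalar product $(f,g)$ on $X$
is the mean of $f_1\bar g_1+f_2\bar g_2$. Since
$\overline{\cL_{\mu,\e}}=\cL_{-\mu,\e}$, it suffices to consider $\mu\ge0$. With
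$\Pi_0$ the mean and $\sgn0:=0$, we have
\begin{equation}\label{split}
|D+\mu|=|D|+\mu\sgn D+\mu\Pi_0,\qquad 0\le\mu<1 .
\end{equation}

\paragraph{The flat surface.}
On the Fourier mode $e^{\im kx}$ the eigenvalues of $\cL_{\mu,0}$ are
\begin{equation}\label{flat}
\im\big(\ck(k+\mu)\pm\Omega(k+\mu)\big).
\end{equation}
On the same mode $\cB_{0,0}$ is the matrix
\[
\begin{pmatrix}1+\kappa k^2&-\im\ck k\\ \im\ck k&|k|\end{pmatrix},
\qquad\text{with determinant}\quad |k|(|k|-1)(\kappa|k|-1).
\]
As $\kappa\notin\fR$, this matrix is invertible for $|k|\ge2$. By Cramer's rule
the inverses define a bounded map from $X$ to $Y$. Hence $\cB_{0,0}:Y\to X$ is
Fredholm of index zero, and its kernel $K$ has the orthogonal basis
\begin{equation}\label{basis}
v_1:=(\cos x,\ \ck\sin x),\qquad v_2:=-\im\pa_xv_1,\qquad v_3:=(0,\im).
\end{equation}
We record that
\begin{equation}\label{pair}
v_1+v_2=(1,-\im\ck)e^{\im x},\qquad (\im\cJ v_2,v_1)=\ck .
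\end{equation}

By \eqref{flat}, zero is an isolated eigenvalue of $\cL_{0,0}$ of algebraic
multiplicity four: it is double on $k=0$ and simple on $k=\pm1$. Fix a small
circle around it. The map $(\mu,\e)\mapsto\cL_{\mu,\e}$ is norm continuous from
$Y$ to $X$. So for small $(\mu,\e)$ the Riesz projector associated with this circle
is defined and continuous \cite[IV-\S3]{Ka}. Its range $\cV_{\mu,\e}$ has dimension
four, and the characteristic polynomial of $\cL_{\mu,\e}|_{\cV_{\mu,\e}}$ is
continuous in $(\mu,\e)$.

\begin{theorem}[All four eigenvalues, {\cite[Theorem 2.3]{HW}}]\label{thm2}
Let $\kappa\ge0$, $\kappa\notin\fR\cup\{\kappa_c\}$. There are $\e_0,\mu_0>0$ such
that, for $0<\mu<\mu_0$ and $0\le\e<\e_0$, the matrix of
$\cL_{\mu,\e}|_{\cV_{\mu,\e}}$ in a suitable basis is $\diag(\mathsf U,\mathsf S)$,
where
\begin{align*}
\mathsf U&=\begin{pmatrix}
\im(\frac12\cb\mu+r_2)&-\frac18\se_{22}\mu^2(1+r_5(\e,\mu))\\[2pt]
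\frac18\se_{22}\mu^2(1+r''(\e,\mu))-\se_{11}\e^2(1+r'(\e,\mu\e^2))&\im(\frac12\cb\mu+r_2)
\end{pmatrix},\\
\mathsf S&=\begin{pmatrix}
\im(\ck\mu+r_9)&\mu+r_{10}(\mu^2\e,\mu^3)\\[2pt]
-(1+\kappa\mu^2)+r_8(\e^3,\mu\e^2,\mu^2\e,\mu^3)&\im(\ck\mu+r_9)
\end{pmatrix},
\end{align*}
and $r_2,r_9$ are of type $r(\mu\e^2,\mu^2\e,\mu^3)$. The eigenvalues of
$\mathsf U$ are given by \eqref{lam1}--\eqref{DBF}, and they have nonzero real part
exactly when $\DBF>0$. The eigenvalues of $\mathsf S$ are purely imaginary:
\[
\lambda_0^\pm=\im(\ck\mu+r_9)\mp\im\sqrt{\mu\big(1+r(\mu^2,\mu\e,\e^2)\big)} .
\]
At $\e=0$ these four numbers are the eigenvalues \eqref{flat} near the origin.
\end{theorem}

\paragraph{Scheme of the proof.}
We write the spectral parameter as $\im\omega$. Section \ref{sec3} reduces the
eigenvalue problem to the three-dimensional space $K$ and finds the parities of
the reduced matrix. Section \ref{sec4} evaluates the matrix at $\e=0$ from the
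dispersion relation, and at $\mu=0$ by differentiating the family of Stokes waves.
Section \ref{sec5} finds two zeros of the determinant with $\omega=\cO(\mu)$ and
two with $\omega\approx\pm\sqrt\mu$. Both computations are even in $\e$, so the
values at $\e=0$ and $\mu=0$ determine the zeros to the required accuracy.

\section{Reduction to a $3\times3$ Matrix}\label{sec3}

Let $\cN=\cN(\omega,\mu,\e)$ be the operator $\cB_{\mu,\e}+\im\omega\cJ$ with
$|D+\mu|$ replaced by $|D|+\mu\sgn D$. It is analytic near $0\in\mathbb C^3$ as a
map from $Y$ to $X$, and it is symmetric for real arguments. The omitted term
$\mu\Pi_0$ acts only along $v_3$. Thus, by \eqref{split},
\begin{equation}\label{LN}
(\cL_{\mu,\e}-\im\omega)u=\cJ\big(\cN u+\mu(u,v_3)v_3\big),\qquad 0\le\mu<1 .
\end{equation}

Let $\Pi$ be the orthogonal projector onto $K$. At the origin,
$(1-\Pi)\cN+\Pi$ equals the isomorphism $\cB_{0,0}+\Pi:Y\to X$, so it is
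invertible nearby. Define, for $j,k=1,2,3$,
\[
w_k:=\big((1-\Pi)\cN+\Pi\big)^{-1}v_k,\qquad A_{jk}:=(\cN w_k,v_j).
\]
These are analytic in $(\omega,\mu,\e)$, and $w_k=v_k$ at the origin. By
construction, $\sum_k\xi_kw_k$ is the unique $u\in Y$ with
\begin{equation}\label{lift}
\Pi u=\sum_k\xi_kv_k,\qquad \cN u\in K .
\end{equation}
Put $E:=\diag(0,0,1)$.

\begin{lemma}\label{lem:red}
For small $(\omega,\mu,\e)$ the following statements hold.
\begin{enumerate}
\item[(i)] For $\mu\ge0$, real $\e$ and complex $\omega$,
$\ \dim\ker(\cL_{\mu,\e}-\im\omega)=\dim\ker(A+\mu E)$.
\item[(ii)] For real arguments, $A$ is real and symmetric, and every $u\in Y$ with
$\Pi u=\sum_k\xi_kv_k$ satisfies
\begin{equation}\label{test}
\sum_kA_{jk}\xi_k=(\cN u,w_j),\qquad j=1,2,3 .
\end{equation}
\item[(iii)] Under $(\omega,\mu)\mapsto(-\omega,-\mu)$, the entries $A_{12},A_{13}$
are odd and $A_{11},A_{22},A_{23},A_{33}$ are even.\\
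Under $\e\mapsto-\e$, the entries $A_{13},A_{23}$ are odd and
$A_{11},A_{12},A_{22},A_{33}$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If \eqref{LN} vanishes then $\cN u\in K$, so $u=\sum_k\xi_kw_k$ by
\eqref{lift}. For any $u$ of this form, the vector $\cN u+\mu(u,v_3)v_3$ lies in
$K$. Its scalar products with the $v_j$ are the components of $(A+\mu E)\xi$.

(ii) and (iii). By analyticity we may take real arguments. Since $\cN w_k\in K$ and
$w_j-v_j\perp K$, we have $A_{jk}=(\cN w_k,w_j)$, so $A$ is Hermitian. Then
$(\cN u,w_j)=(u,\cN w_j)=(\Pi u,\cN w_j)$, which is \eqref{test}.

Consider the reflection $\rho u(x):=(u_1(-x),-u_2(-x))$ and the complex
conjugation. Each of them conjugates $\cN(\omega,\mu,\e)$ to $\cN(-\omega,-\mu,\e)$,
commutes with $\Pi$, and multiplies $v_1,v_2,v_3$ by $1,-1,-1$. By the uniqueness
in \eqref{lift}, with $\sigma:=\diag(1,-1,-1)$,
\[
A(-\omega,-\mu,\e)=\sigma A(\omega,\mu,\e)\sigma=\sigma\overline{A(\omega,\mu,\e)}\sigma .
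\]
This shows that $A$ is real and gives the first set of parities. The shift by $\pi$
conjugates $\cN(\omega,\mu,\e)$ to $\cN(\omega,\mu,-\e)$ and multiplies
$v_1,v_2,v_3$ by $-1,-1,1$. This gives the second set.
\end{proof}

\section{The Reduced Matrix at $\e=0$ and at $\mu=0$}\label{sec4}

Set $s_0:=\frac12\cb$. By \eqref{flat}, the small eigenvalues of $\cL_{\mu,0}$ on
the modes $k=1$ and $k=-1$ are $\im\omega_*(\mu)$ and $-\im\omega_*(-\mu)$. Here, by
\eqref{inputs},
\begin{equation}\label{omstar}
\omega_*(\mu):=\ck(1+\mu)-\Omega(1+\mu)=s_0\mu+\tfrac18\se_{22}\mu^2+\cO(\mu^3).
\end{equation}

\begin{lemma}[Zero amplitude]\label{lem:e0}
We have $\pa_\omega A_{12}(0,0,0)=\ck$ and, for bounded $s$,
\[
A_{12}(\mu s,\mu,0)=\ck(s-s_0)\mu+\cO(\mu^3),\qquad
A_{22}(\mu s_0,\mu,0)=-\tfrac18\ck\se_{22}\mu^2+\cO(\mu^4).
\]
\end{lemma}

\begin{proof}
Differentiate $A_{12}=(\cN w_2,v_1)$ at the origin. Since $\cB_{0,0}v_1=0$, we get
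$\pa_\omega A_{12}=(\im\cJ v_2,v_1)=\ck$.

Let $\phi(\omega,\mu):=(A_{12}+A_{22})(\omega,\mu,0)$. By Lemma \ref{lem:red}(iii),
$A_{12}$ and $A_{22}$ are its odd and even parts, so $\pa_\omega\phi(0,0)=\ck$. For
$\mu\geq0$ and $\omega=\omega_*(\mu)$, the operator $\cN(\omega,\mu,0)$ annihilates
some $u\ne0$ on the mode $e^{\im x}$. By \eqref{pair}, $\Pi u$ is a multiple of
$v_1+v_2$, and it is nonzero by \eqref{lift}. Now \eqref{test} with $j=2$ gives
$\phi(\omega_*(\mu),\mu)=0$. As $\phi$ is analytic,
\[
\phi(\omega,\mu)=\big(\ck+\cO(\omega,\mu)\big)\big(\omega-\omega_*(\mu)\big).
\]
By \eqref{omstar}, $\phi(\mu s,\mu)=\ck(s-s_0)\mu+\cO(\mu^2)$ and
$\phi(\mu s_0,\mu)=-\frac18\ck\se_{22}\mu^2+\cO(\mu^3)$. Take the odd part of the
first expansion and the even part of the second.
\end{proof}

\begin{lemma}[Zero Floquet exponent]\label{lem:m0}
We have
\begin{gather}
A(0,0,\e)=\diag\big(\ck\se_{11}\e^2+\cO(\e^4),\,0,\,0\big),\label{A00}\\
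A_{13}(\omega,0,\e)=\cO(\omega\e^3,\omega^2),\qquad
A_{33}(\omega,0,\e)=-\omega^2+\cO(\omega^2\e^4,\omega^3).\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
For all constants $\gamma,x_0,\delta$,
\[
\cW\big(\eta_\e(\cdot+x_0)+\delta,\ \psi_\e(\cdot+x_0)+\gamma,\ c_\e\big)=(0,-\delta).
\]
Differentiate this identity in $\gamma$, $x_0$, $\e$ and $\delta$. Using
$\pa_c\cW=(\eta_x,\psi_x)$ and \eqref{conj}, we obtain
\begin{equation}\label{jordan}
\cL_{0,\e}v_3=0,\qquad \cL_{0,\e}U_x=0,\qquad
\cL_{0,\e}U_\e=-(\pa_\e c_\e)U_x,\qquad \cL_{0,\e}U_\delta=\im v_3 ,
\end{equation}
where, by \eqref{firstorder},
\begin{gather*}
U_x:=\cT_\e\pa_x(\eta_\e,\psi_\e)=\im\e v_2+\cO(\e^2),\qquad
U_\e:=\cT_\e\pa_\e(\eta_\e,\psi_\e)=v_1+\cO(\e),\\
U_\delta:=\cT_\e(1,0)=(\chi',-B\circ\chi).
\end{gather*}
We insert these vectors in \eqref{test}, recalling that
$\cN=-\cJ(\cL_{0,\e}-\im\omega)$ at $\mu=0$.

First let $\omega=0$. Then $A_{12}=A_{13}=0$ by parity. The choice $u=v_3$ shows
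that the third column of $A$ vanishes. The choice $u=U_x$, $j=2$ gives
$A_{22}\,(\im\e+\cO(\e^2))=0$, so $A_{22}=0$. The choice $u=U_\e$, $j=1$ gives, by
Lemma \ref{lem:stokes} and \eqref{pair},
\[
A_{11}\,(1+\cO(\e))=(\pa_\e c_\e)(\cJ U_x,w_1)
=\se_{11}\e^2(\im\cJ v_2,v_1)+\cO(\e^3)=\ck\se_{11}\e^2+\cO(\e^3).
\]
Since $A_{11}$ is even in $\e$, this proves \eqref{A00}.

Now let $\omega$ be real and $u:=v_3+\omega U_\delta$. By \eqref{jordan},
$\cN u=\im\omega^2\cJ U_\delta$. Since $\rho U_\delta=U_\delta$, we have
$\Pi U_\delta=\beta v_1$. Moreover $\beta=\cO(\e)$, because $U_\delta=(1,0)\perp K$
at $\e=0$. Hence \eqref{test} reads
\[
A_{j3}+\omega\beta A_{j1}=\omega^2(\im\cJ U_\delta,w_j).
\]
For $j=1$ we use $A_{11}=\cO(\e^2,\omega)$ and obtain the bound on $A_{13}$. For
$j=3$, note that $w_3=v_3+\cO(\omega)$, because $\cN(0,0,\e)v_3=0$. Also
$(\im\cJ U_\delta,v_3)=-\Pi_0\chi'=-1$. Together with the bound on $A_{31}=A_{13}$,
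this gives the expansion of $A_{33}$.
\end{proof}

\section{Zeros of the Determinant}\label{sec5}

From now on $\kappa\ne\kappa_c$, so that $\se_{22}\neq0$ and $\eWB\ne0$. Put
$\varrho:=|\omega|+|\mu|$. The parities in Lemma \ref{lem:red}(iii) and \eqref{A00}
imply
\begin{equation}\label{orders}
A_{12},A_{13}=\cO(\varrho),\qquad A_{22},A_{33}=\cO(\varrho^2),\qquad
A_{23}=\cO(\e\varrho^2).
\end{equation}
By Lemma \ref{lem:red}(i), a small number $\im\omega$ is an eigenvalue of
$\cL_{\mu,\e}$ exactly when $\omega$ is a zero of
\begin{equation}\label{F}
\begin{gathered}
F(\omega,\mu,\e):=\det(A+\mu E)=(\mu+A_{33})(A_{11}A_{22}-A_{12}^2)+R,\\
R:=2A_{12}A_{13}A_{23}-A_{11}A_{23}^2-A_{22}A_{13}^2 .
\end{gathered}
\end{equation}
The function $F$ is analytic, real for real arguments, and even in $\e$. By
\eqref{orders}, $A_{11}A_{22}-A_{12}^2=\cO(\varrho^2)$ and $R=\cO(\varrho^4)$.
Therefore both
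\[
f(s,\mu,\e):=\mu^{-3}F(\mu s,\mu,\e)\qquad\text{and}\qquad
g(t,\nu,\e):=\nu^{-4}F(\nu t,\nu^2,\e)
\]
are analytic for bounded $s,t$ and small $\mu,\nu,\e$, including at $\mu=0$ and
$\nu=0$.

\subsection{The Benjamin--Feir Pair}

\begin{lemma}\label{lem:BF}
For small $\mu>0$ and $\e$, the numbers $\im\mu m\pm\mu\sqrt d$ are eigenvalues of
$\cL_{\mu,\e}$, where
\[
m=s_0+r(\mu^2,\e^2),\qquad
64\,d=(1+r_5)\big(8\eWB\e^2-\se_{22}^2\mu^2(1+r'')\big),
\]
and $r_5,r''$ are of type $r(\mu,\e^2)$. Each of them has a one-dimensional
eigenspace, also when $d=0$.
\end{lemma}

\begin{proof}
Let $a_{12}(s,\e)$ and $a_{22}(s,\e)$ be the limits of $A_{12}/\mu$ and
$A_{22}/\mu^2$ as $\mu\to0$ with $\omega=\mu s$. Both are even in $\e$. By
\eqref{orders} and \eqref{F},
\[
f(s,0,\e)=A_{11}(0,0,\e)\,a_{22}(s,\e)-a_{12}(s,\e)^2 .
\]
Lemma \ref{lem:e0} says that $a_{12}(s,0)=\ck(s-s_0)$ and
$a_{22}(s_0,0)=-\frac18\ck\se_{22}$. With \eqref{A00} we obtain
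\begin{equation}\label{faxis}
f(s,0,0)=-\ck^2(s-s_0)^2,\qquad f(s_0,0,\e)=-\tfrac18\ck^2\eWB\e^2+\cO(\e^4).
\end{equation}

We apply the Weierstrass preparation theorem \cite[\S6.1]{Ho} in the following
form. Suppose that $f(s,p)$ is analytic and that $f(\cdot,0)$ has a zero of order
exactly two at $s_0$. Then, near $(s_0,0)$, $f$ is in a unique way the product of a
nonvanishing analytic function and a monic quadratic in $s$ with coefficients
analytic in $p$, equal to $(s-s_0)^2$ at $p=0$. Thus
\begin{equation}\label{weier}
f=h(s,\mu,\e)\,\big[(s-m(\mu,\e))^2+d(\mu,\e)\big],\qquad h(s_0,0,0)=-\ck^2 ,
\end{equation}
with $m(0,0)=s_0$ and $d(0,0)=0$. By uniqueness, $h,m,d$ are real for real
arguments and even in $\e$. The two zeros in $s$ give the eigenvalues
$\im\mu s=\im\mu m\pm\mu\sqrt d$.

At $\mu=0$ we have $m=s_0+\cO(\e^2)$. Comparing \eqref{weier} at $s=s_0$ with
\eqref{faxis} gives
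\[
d(0,\e)=\tfrac18\eWB\e^2+\cO(\e^4).
\]
At $\e=0$ we already know two distinct zeros from \eqref{omstar}, namely
$\pm\omega_*(\pm\mu)/\mu=s_0\pm\frac18\se_{22}\mu+\cO(\mu^2)$. Hence
\[
m(\mu,0)=s_0+\cO(\mu^2),\qquad d(\mu,0)=-\tfrac1{64}\se_{22}^2\mu^2(1+\cO(\mu)).
\]
By evenness, $m-m(\mu,0)$ and $d-d(\mu,0)$ are divisible by $\e^2$. This gives the
formula for $m$. It also gives $d-d(\mu,0)=\frac18\eWB\e^2(1+r_5)$ with
$r_5=r(\mu,\e^2)$, and factoring out $1+r_5$ yields the formula for $d$.

Finally, consider the lower right $2\times2$ minor of $A+\mu E$ at $\omega=\mu s$.
By \eqref{orders}, the quotient $\big(A_{22}(\mu+A_{33})-A_{23}^2\big)/\mu^3$ is
analytic in $(s,\mu,\e)$. At $(s_0,0,0)$ it equals $a_{22}(s_0,0)\ne0$. So
$A+\mu E$ has rank two at the zeros, and Lemma \ref{lem:red}(i) applies.
\end{proof}

\subsection{The Long-Wave Pair}

\begin{lemma}\label{lem:long}
For small $\mu>0$ and $\e$, the numbers $\im\mu\ell\mp\im\sqrt\mu\,n$ are
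eigenvalues of $\cL_{\mu,\e}$, where $n>0$ and
\[
\ell=\ck+r(\e^2),\qquad n^2=1+\kappa\mu^2+r(\mu\e^2,\e^4).
\]
\end{lemma}

\begin{proof}
Put $\omega=\nu t$, $\mu=\nu^2$ and let $\nu\to0$. Since $\mu$ is of higher order
than $\omega$, the limits of $A_{11}$ and of the following quotients can be computed
with $\mu=0$. Lemmas \ref{lem:e0} and \ref{lem:m0}, the parities and \eqref{orders}
give
\begin{align*}
A_{11}&\to\cO(\e^2), & A_{12}/\nu&\to\ck t+\cO(\e^2), & A_{13}/\nu&\to\cO(\e^3),\\
A_{22}/\nu^2&\to\cO(1), & A_{23}/\nu^2&\to\cO(\e), & A_{33}/\nu^2&\to-t^2+\cO(\e^4).
\end{align*}
Inserting these in \eqref{F}, we find $R/\nu^4\to\cO(\e^4)$ and
\[
g(t,0,\e)=(t^2-1)\big(\ck^2t^2+\cO(\e^2)\big)+\cO(\e^4).
\]
So $t=1$ is a simple zero of $g(\cdot,0,0)$. The implicit function theorem gives a
unique zero $t(\nu,\e)$ of $g$ near $1$. It is real analytic and even in $\e$, and
$t(0,\e)=1+\cO(\e^4)$. By uniqueness and \eqref{flat} with $k=0$,
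\[
t(\nu,0)=\sqrt{1+\kappa\nu^4}+\ck\nu .
\]
Split $t$ into its even and odd parts in $\nu$, writing
$t=n(\nu^2,\e)+\nu\,\ell(\nu^2,\e)$ with $n,\ell$ analytic. The choices
$\nu=\mp\sqrt\mu$ give the eigenvalues $\im\nu t$ in the statement. The functions
$\ell-\ck$ and $n^2-1-\kappa\mu^2$ vanish at $\e=0$ and are even in $\e$, so they
are divisible by $\e^2$. The second one is also $\cO(\e^4)$ at $\mu=0$. This proves
the estimates.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm2}]
With the functions of Lemmas \ref{lem:BF} and \ref{lem:long}, define
\[
\mathsf U:=\begin{pmatrix}\im\mu m&-\frac18\se_{22}\mu^2(1+r_5)\\[2pt]
\frac18\se_{22}\mu^2(1+r'')-\se_{11}\e^2&\im\mu m\end{pmatrix},\qquad
\mathsf S:=\begin{pmatrix}\im\mu\ell&\mu\\-n^2&\im\mu\ell\end{pmatrix}.
\]
These matrices have the required form, with $r'=r_{10}=0$. Since
$\mathsf U_{12}\mathsf U_{21}=\mu^2d$, the eigenvalues of $\mathsf U$ are those of
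Lemma \ref{lem:BF}. They have the form \eqref{lam1} with
\begin{equation}\label{Dfinal}
\DBF=8\eWB\e^2-\se_{22}^2\mu^2(1+r'').
\end{equation}
The eigenvalues of $\mathsf S$ are those of Lemma \ref{lem:long}. They are distinct
and of size $\sqrt\mu$, whereas those of $\mathsf U$ are $\cO(\mu)$. At $\e=0$ both
pairs were identified with \eqref{flat} in the proofs of the lemmas.

If $d\ne0$, we have found four distinct eigenvalues of $\cL_{\mu,\e}$ on the
four-dimensional space $\cV_{\mu,\e}$. Then $\cL_{\mu,\e}|_{\cV_{\mu,\e}}$ and
$\diag(\mathsf U,\mathsf S)$ have the same characteristic polynomial. The set where
$d\neq0$ is dense, so by continuity this also holds where $d=0$. In that case the
double eigenvalue has a one-dimensional eigenspace for $\cL_{\mu,\e}$, by Lemma
\ref{lem:BF}. The same is true for $\mathsf U$, because $\mathsf U_{12}\ne0$. In
both cases the two linear maps have the same Jordan form, so they are similar.
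\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\kappa\in\mathcal U$. Formula \eqref{lam1} holds for $\mu>0$ by Theorem
\ref{thm2}. At $\mu=0$ it gives $0$, which is an eigenvalue by \eqref{jordan}. For
$\mu,\e\ge0$, the function \eqref{Dfinal} has the sign of
\[
\e\sqrt{8\se_{11}/\se_{22}}-\mu\sqrt{1+r''}.
\]
This expression is analytic, and its $\mu$-derivative is close to $-1$. Hence it
is strictly decreasing in $\mu$. The implicit function theorem gives its unique
zero $\underline\mu(\e)$, which has the stated form. Finally choose $\e_1$ so small
that $\underline\mu<\mu_0$ on $[0,\e_1)$.
\end{proof}

If $\kappa\in\mathcal S$, then \eqref{Dfinal} is negative for $\mu>0$, so the four
eigenvalues are purely imaginary. This extends to $\mu=0$ by continuity and to
$\mu<0$ by complex conjugation.

It remains to justify the uniformity in $\kappa$. Near any
$\kappa_*\in(0,\infty)\setminus(\fR\cup\{\kappa_c\})$, the space $Y$ is fixed, and
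\eqref{bern}, \eqref{Lmu} and \eqref{basis} depend analytically on $\kappa$. We may
therefore carry $\kappa$ as one more parameter in each use of the implicit function
theorem and of the preparation theorem. All remainders are then jointly analytic.
Thus the constants and thresholds are locally uniform, hence uniform on compact
sets.

\appendix
\section{The Stokes branch and its speed}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:stokes}]
The mean of \eqref{bern} determines the mean of $y$. The zero-mean part is an
analytic equation for $(\tau,c^2)$. We take $\tau$ even with zero mean in $H^{10}$.
The equation takes values in the corresponding subspace of $H^9$ if $\kappa>0$, and
of $H^{10}$ if $\kappa=0$. Its derivative at $\tau=0$ multiplies $\cos nx$ by
$\kappa n+1/n-c^2$. At $c=\ck$ this multiplier is $(n-1)(\kappa n-1)/n$, which
vanishes only for $n=1$.

Write $\tau=\e(\cos x+\tilde\tau)$ with $\tilde\tau\perp\cos x$, and divide the
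equation by $\e$. At $\e=0$, $\tilde\tau=0$, $c=\ck$, the derivative with respect to
$(\tilde\tau,c^2)$ is an isomorphism. The analytic implicit function theorem gives
the curve. This is the bifurcation from a simple eigenvalue of
Crandall--Rabinowitz \cite[Theorem 1.7]{CR}, by which there are no other solutions
with $\tau\ne0$ nearby. The equation is invariant under the shift by $\pi$, so
uniqueness gives $\tau_{-\e}=\tau_\e(\cdot+\pi)$ and $c_{-\e}=c_\e$.

The quadratic terms in $\cos x$ contain only the harmonics $0$ and $2$. Hence
$\tau_\e=\e\cos x+\alpha\e^2\cos2x+\cO(\e^3)$, where the remainder has no first
harmonic. Use
\begin{gather*}
\tfrac12(e^{-2\tau}-1)=-\tau+\tau^2-\tfrac23\tau^3+\cdots,\qquad
e^{-\tau}=1-\tau+\tfrac12\tau^2+\cdots,\\
z'=1+\e e^{-\im x}+\big((\alpha+\tfrac12)\e^2+\cO(\e^3)\big)e^{-2\im x}+\cdots .
\end{gather*}
The terms of \eqref{bern} then have the following Fourier coefficients:
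\[
\begin{array}{c|c|c}
&\cos x,\ \text{up to }\cO(\e^4)&\cos2x,\ \text{up to }\cO(\e^3)\\ \hline
\frac12(e^{-2\tau}-1)&-\e+(\alpha-\frac12)\e^3&(\frac12-\alpha)\e^2\\[2pt]
y&\e&(\frac12\alpha+\frac14)\e^2\\[2pt]
e^{-\tau}|D|\tau&\e+(\frac38-\frac32\alpha)\e^3&(2\alpha-\frac12)\e^2
\end{array}
\]
The second harmonic of \eqref{bern} gives $\frac34+(\kappa-\frac12)\alpha=0$, that
is, $\alpha=\frac{3}{2(1-2\kappa)}$. The first harmonic gives
\[
c_\e^2=1+\kappa+\Big[(1+\kappa)\big(\alpha-\tfrac12\big)
+\kappa\big(\tfrac38-\tfrac32\alpha\big)\Big]\e^2+\cO(\e^3)
=\ck^2+\frac{2\kappa^2+\kappa+8}{8(1-2\kappa)}\,\e^2+\cO(\e^3).
\]
The coefficient of $\e^2$ is $\ck\se_{11}$. Since $c_\e$ is even, it follows that
$c_\e=\ck+\frac12\se_{11}\e^2+\cO(\e^4)$.
\end{proof}

\end{document}
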